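\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\ta}{\tilde{\alpha}}

\title[Detecting handlebody homology cylinders]{Finite-type invariants detect handlebody homology cylinders up to perfect subgroups}
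\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K16, 57Q10, Secondary 57K20, 20F14, 20F36}
\keywords{Homology cylinder, finite-type invariant, Reidemeister torsion, mapping class group, pure braid, Malcev-Neumann series}

\begin{document}

\begin{abstract}
We prove that the non-commutative Reidemeister-Turaev torsion of Nozaki, Sato and Suzuki, together with the Johnson homomorphisms, detects every homology cylinder which is a handlebody, up to a perfect normal subgroup of the fundamental group. Rational finite-type invariants therefore do the same. We also determine the kernel of the torsion: it consists of the mapping cylinders, again up to perfect subgroups. As an application, a string link which is $C_k$-equivalent to some pure braid for each $k$ is $C_k$-equivalent to one pure braid for all $k$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
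\tableofcontents

\section{Introduction}

Rational finite-type invariants are well understood one degree at a time. Much less is known about what they determine when all degrees are taken together. For homology cylinders over a surface, the LMO homomorphism of Cheptea, Habiro and Massuyeau~\cite{CHM08} is universal among these invariants, and it is not known to be injective; see \cite{HaMa12}. It is injective on the Torelli group~\cite{CHM08}, just as Vassiliev invariants separate braids~\cite{Bar96}. These results compare two mapping classes with each other. They say nothing about an arbitrary homology cylinder which happens to have the invariants of a mapping class. For knots, the corresponding question has a classical partial answer. A knot with the Vassiliev invariants of the unknot has Alexander polynomial one, so the commutator subgroup of its group is perfect.

Let $\Sigma$ be a compact connected oriented surface of genus $g\ge1$ with one boundary component, and let $\pi=\pi_1\Sigma$. We write $\C$ for the monoid of homology cobordisms over $\Sigma$ and $\I\C$ for the submonoid of homology cylinders. They contain the mapping class group $\M$ and the Torelli group $\I$, respectively, as the mapping cylinders $C_\varphi$. Nozaki, Sato and Suzuki~\cite{NSS23} introduced a non-commutative analogue of the Alexander polynomial, the torsion
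\[
\ta\colon\C\to K_1(\widehat{\Q\pi})/{\pm\pi},
\]
where $\widehat{\Q\pi}$ is the completion of $\Q\pi$ at the augmentation ideal. They proved that its truncations are of finite type, and that its leading term consists of the $1$-loop part of the LMO homomorphism and the Enomoto-Satoh trace. In this paper, we study what the whole torsion says about the manifold.

The difficulty is that the torsion is defined through nilpotent quotients, and these are the same for all $M\in\C$. The group $\pi_1M$ maps to the pro-nilpotent completion $\widetilde\pi$ of $\pi$. Its image $G_M$ contains $\pi$, often properly, and $G_M$ and $\pi$ have the same image in every nilpotent quotient. The top surface gives a homomorphism $\sigma_M\colon\pi\to G_M$, which records all the Johnson homomorphisms of $M$. Our first main theorem is the following.

\begin{theorem}\label{thm:handlebody}
Let $M,N\in\C$, and suppose that the $3$-manifold $M$ is a handlebody. The following are equivalent.
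\begin{enumerate}
\item $\sigma_N=\sigma_M$ and $\ta(N)=\ta(M)$.
\item The homeomorphism $\partial N\to\partial M$ given by the parametrizations extends to a map $N\to M$, and the induced surjection $\pi_1N\to\pi_1M$ has perfect kernel.
\end{enumerate}
\end{theorem}

Nothing is assumed about $N$. Handlebodies in $\C$ include all mapping cylinders and the complements of free minimal genus Seifert surfaces of homologically fibered knots~\cite{GoSa13}. One also obtains them by reparametrizing the boundary of $\Sigma\times[-1,1]$ by any element of the Torelli group of that closed surface.

\begin{corollary}\label{cor:separation}
Let $M,N\in\I\C$ have the same rational finite-type invariants, and suppose that $M$ is a handlebody. Then condition \textup{(2)} of Theorem~\ref{thm:handlebody} holds. If $\pi_1N$ is residually solvable, then $N=M$ in $\I\C$.
\end{corollary}

To remove the perfect kernel from Corollary~\ref{cor:separation}, one would have to prove in particular that the LMO invariant detects $S^3$ among homology spheres.

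For mapping cylinders, the Johnson homomorphisms need not be given in advance. Let $*$ be the involution of $K_1(\widehat{\Q\pi})$ induced by the conjugate transpose. Our second main theorem determines the kernel of the torsion.

\begin{theorem}\label{thm:kernel}
For $N\in\C$, the following are equivalent.
\begin{enumerate}
\item $\ta(N)=1$.
\item $\ta(N)\,\ta(N)^*=1$.
\item Every regular cover $N'\to N$ with finite nilpotent deck group satisfies $H_*(N',\partial_-N';\Z)=0$.
\item $\pi_1N=P\rtimes\pi$ for a perfect normal subgroup $P$, where $\pi$ is the group of the bottom surface.
\item There is $\varphi\in\M$ such that $\sigma_N=\varphi_*$ and condition \textup{(2)} of Theorem~\ref{thm:handlebody} holds for $M=C_\varphi$.
\end{enumerate}
\end{theorem}

By \cite[Theorem~1.3]{NSS23}, the leading term of the invariant in (2) is a non-zero multiple of the $1$-loop part of the LMO homomorphism. Theorem~\ref{thm:kernel} has no counterpart in a single degree. For large $g$, the kernel of the Enomoto-Satoh trace in degree $6$ is strictly larger than the Johnson image of $\M$ \cite{MSS15}, and the Johnson image is cut out by a sequence of higher traces \cite{NaWi26}. Nevertheless, once the torsion of an actual $3$-manifold vanishes in all degrees, every one of these further obstructions vanishes.

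It follows that a homology cylinder cannot be approximated by mapping classes unless it is essentially one of them.

\begin{corollary}\label{cor:closure}
Let $N\in\I\C$. Suppose that for every $d$ there is $\varphi_d\in\I$ such that all rational finite-type invariants of degree at most $d$ agree on $N$ and $C_{\varphi_d}$. Then the conditions of Theorem~\ref{thm:kernel} hold. In particular, a single mapping class has all the Johnson homomorphisms of $N$.
\end{corollary}

For string links and Habiro's $C_k$-equivalence~\cite{Hab00}, the conclusion is exact.

\begin{corollary}\label{cor:braid}
Let $L$ be a string link in $D^2\times[-1,1]$. If $L$ is $C_k$-equivalent to some pure braid for every $k$, then there is one pure braid which is $C_k$-equivalent to $L$ for every $k$.
\end{corollary}

Our last theorem concerns arbitrary fibers of the torsion. Let $X_n(M)$ be the irreducible component of $\Hom(\pi_1M,\GL_n)$ which contains the trivial representation; it is unique by Lemma~\ref{lem:component}.

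\begin{theorem}\label{thm:fibers}
Let $M,N\in\C$ satisfy $\ta(M)=\ta(N)$.
\begin{enumerate}
\item For every $n$, the varieties $X_n(M)$ and $X_n(N)$ are birational over $\Hom(\pi,\GL_n)$.
\item Suppose that $G_M$ is free, and that $H_*(M',\partial_-M';\Q)=0$ for every regular cover $M'\to M$ with finite nilpotent deck group. Then $G_N=G_M$.
\end{enumerate}
\end{theorem}

Two natural statements are not proved here. We do not know whether the hypotheses in Theorem~\ref{thm:fibers}(2) can be dropped. We also do not know whether the condition $\ta(N)=\ta(N)^*$, whose leading term is the vanishing of the Enomoto-Satoh trace, already forces $\sigma_N$ to come from a mapping class.

The closest earlier results are product criteria for taut sutured manifolds. Friedl and Vidussi~\cite{FrVi11} gave one in terms of all finite solvable quotients, assuming that the group is residually finite solvable. Duan~\cite{Dua25} gave one in terms of the universal $L^2$-torsion. Both use information about $\pi_1N$ beyond its nilpotent quotients, whereas we start from a formal power series over $\Q$. The algebraic form of our results, Theorem~\ref{thm:algebraic}, is a determinantal relative of Birman's inverse function theorem~\cite{Bir73}.

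The paper is organized as follows. Section~\ref{sec:pre} fixes notation. In Section~\ref{sec:det}, we show that the formal torsion determines the determinants on all finite nilpotent quotients, by continuing it $p$-adically one prime at a time. In Section~\ref{sec:linear}, we pass from these quotients to the group ring itself. That step is close to the work of Sikorav~\cite{Sik19} on detecting invertible matrices in finite quotients, and we claim no novelty for the invertibility criterion alone. The division ring used there follows Eizenbud and Lichtman~\cite{EiLi87}. Section~\ref{sec:main} proves Theorems~\ref{thm:handlebody} and~\ref{thm:kernel}, and Section~\ref{sec:finite} proves the corollaries. In Section~\ref{sec:fibers}, we prove Theorem~\ref{thm:fibers}. Its first part adapts the intertwiner argument in Pascoe's free inverse function theorem~\cite{Pas14}; compare also Grothendieck's descent argument as presented in \cite{JaLu24}.

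\section{Preliminaries}\label{sec:pre}

\subsection{The pro-nilpotent completion}
For a group $\Gamma$, we write $\Gamma(k)$ for the lower central series, with $\Gamma(1)=\Gamma$. Let $F$ be the free group on $x_1,\dots,x_r$, and set
\[
\tF=\varprojlim_k F/F(k),\qquad \tF_k=\Ker(\tF\to F/F(k)).
\]
Every homomorphism from $F$ to a nilpotent group extends canonically to $\tF$. The substitution $x_i\mapsto1+X_i$ identifies $\widehat{\Q F}$ with $\Q\langle\!\langle X_1,\dots,X_r\rangle\!\rangle$. It extends by continuity to a ring homomorphism $\Z\tF\to\widehat{\Q F}$. We denote all augmentations by $\epsilon$.

A square matrix $A$ over $\Z\tF$ is called \emph{$\epsilon$-invertible} if $\epsilon(A)$ is invertible over $\Z$. Such a matrix is invertible over $\widehat{\Q F}$, and so it has a class
\[
[A]\in W(F):=K_1(\widehat{\Q F})/{\pm F}.
\]
Let $a\mapsto\bar a$ be induced by inversion of group elements. The involution $*$ is given by $[A]^*=[\bar A^T]$.

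\begin{lemma}\label{lem:injective}
An $\epsilon$-invertible matrix acts injectively on row vectors and on column vectors over $\Q[F/F(k)]$ for every $k$, and over $\Z\tF$.
\end{lemma}

\begin{proof}
If $Ay=0$, then $y=(I-\epsilon(A)^{-1}A)y$. Hence the entries of $y$ lie in all powers of the augmentation ideal. These powers intersect trivially in $\Q[F/F(k)]$, because $F/F(k)$ is torsion-free nilpotent~\cite{Jen55}. A non-zero vector over $\Z\tF$ stays non-zero over $\Z[F/F(k)]$ for large $k$. Row vectors are treated in the same way.
\end{proof}

\subsection{Balanced extensions}
A \emph{balanced extension} of $F$ is a group with a presentation
\[
\Gamma=\langle x_1,\dots,x_r,z_1,\dots,z_l\mid w_1,\dots,w_l\rangle
\]
in which the matrix of exponent sums of the $z_j$ in the $w_i$ lies in $\GL_l(\Z)$. Then $H_1(F;\Z)\cong H_1(\Gamma;\Z)$ and $H_2(\Gamma;\Z)=0$. By Stallings' theorem~\cite{Sta65a}, $F/F(k)\to\Gamma/\Gamma(k)$ is an isomorphism for every $k$. Thus there is a unique homomorphism $q\colon\Gamma\to\tF$ which extends the inclusion of $F$, and its kernel is $\bigcap_k\Gamma(k)$. We call $G=q(\Gamma)$ the \emph{image} of $\Gamma$. Fox derivatives give matrices
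\[
A=\left(q\Bigl(\frac{\partial w_i}{\partial z_j}\Bigr)\right),\qquad
B=\left(q\Bigl(\frac{\partial w_i}{\partial x_j}\Bigr)\right)
\]
over $\Z G$. We call $A$ the \emph{Jacobian} of $\Gamma$. It is $\epsilon$-invertible.

Let $V$ be a left $\Z G$-module. Crossed homomorphisms $c\colon\Gamma\to V$ correspond to the solutions of
\begin{equation}\label{eq:cocycle}
Ba+Ay=0,\qquad a=(c(x_i))_i\in V^r,\quad y=(c(z_j))_j\in V^l.
\end{equation}
This gives the following.

\begin{lemma}\label{lem:fixed}
If $A$ acts injectively on $V^l$, then a crossed homomorphism $\Gamma\to V$ is determined by its restriction to $F$. In particular, every vector fixed by $F$ is fixed by $G$.
\end{lemma}

\subsection{Homology cylinders and their torsion}
An element of $\C$ is a compact connected oriented $3$-manifold $M$ with a parametrization $\partial(\Sigma\times[-1,1])\to\partial M$ whose restrictions $i_\pm\colon\Sigma\to\partial_\pm M\subset M$ induce isomorphisms on integral homology. It is considered up to homeomorphisms which respect the parametrizations. It lies in $\I\C$ if $i_+$ and $i_-$ induce the same isomorphism. Base points are taken on $\partial\Sigma$.

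Choose a handle decomposition of $M$ relative to $\partial_-M$ with only $1$-handles and $2$-handles. It exhibits $\pi_1M$ as a balanced extension of $F=\pi$, included by $i_-$. We denote the associated objects by $q_M$, $G_M$, $A_M$ and $B_M$, and we set $\sigma_M=q_M\circ(i_+)_*$. The relative cellular chain complex has $A_M$ as its only non-zero boundary map. With the conventions of \cite[Section~3]{NSS23}, we therefore have
\[
\ta(M)=[A_M]^*\in W(\pi).
\]
The sign is normalized in \cite{NSS23} by the augmentation, so nothing is lost by dividing it out.

We need two results of \cite{NSS23}, and only in Section~\ref{sec:finite}. Put $H_\Q=H_1(\Sigma;\Q)$, and let $\hat I$ be the augmentation ideal of $\widehat{\Q\pi}$.

\begin{theorem}[{\cite[Theorems~1.1 and~1.2, Section~4]{NSS23}}]\label{thm:NSS}
The logarithm of the determinant gives an isomorphism
\[
K_1(\widehat{\Q\pi})\cong\Q^\times\oplus\prod_{n\ge1}(H_\Q^{\otimes n})_{\Z_n},
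\]
under which reduction modulo $\hat I^{d+1}$ discards the factors with $n>d$. On $\I\C$, the torsion lifts to $K_1(\widehat{\Q\pi})$. The lift has trivial component in $\Q^\times$, and its reduction modulo $\hat I^{d+1}$ is a finite-type invariant of degree at most $d$.
\end{theorem}

\section{Determinants of representations}\label{sec:det}

Let $U_1,\dots,U_r$ be $n\times n$ matrices of commuting indeterminates, and let $R_n$ be the ring of formal power series over $\Z$ in their entries. The substitution $X_i\mapsto U_i$ defines a representation
\[
\rho_n\colon\tF\to\GL_n(R_n).
\]
It is continuous: an element of $\tF_k$ is sent to the identity modulo terms of degree at least $k$. Throughout this section, $G$ is a group with $F\subset G\subset\tF$. Let $O_n(G)\subset R_n$ be the subring generated by the entries of the matrices $\rho_n(\gamma)$ for $\gamma\in G$.

\begin{definition}
A representation of $G$ over a field $\Omega$ of characteristic zero is \emph{admissible} if it is conjugate to $\theta\circ\rho_n$ for some $n$ and some ring homomorphism $\theta\colon O_n(G)\to\Omega$.
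\end{definition}

No continuity is required of $\theta$. For a representation $\rho$ and a matrix $A$ over $\Z G$, we write $\rho(A)$ for the block matrix obtained by applying $\rho$ to the entries.

\begin{lemma}\label{lem:det}
Let $A$ and $A'$ be $\epsilon$-invertible matrices over $\Z G$ with $[A]=[A']$. Then there is $f\in F$ such that
\[
\det\rho(A)=\pm\det\rho(f)\det\rho(A')
\]
for every admissible representation $\rho$.
\end{lemma}

\begin{proof}
The classes of $A$ and $A'$ in $K_1(\widehat{\Q F})$ differ by some $\pm f$. The substitution $X_i\mapsto U_i$ is a ring homomorphism from $\widehat{\Q F}$ to a matrix ring over the commutative ring of rational power series. Hence its determinant factors through $K_1(\widehat{\Q F})$, and the identity holds for $\rho_n$. Both sides lie in $O_n(G)$, so we may apply $\theta$.
\end{proof}

\begin{lemma}\label{lem:tensor}
Duals and tensor products of admissible representations over $\Omega$ are admissible.
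\end{lemma}

\begin{proof}
Let $R$ be the power series ring over $\Z$ in the entries of two independent families $U_i$ and $U_i'$, of sizes $n$ and $m$. The natural map $R_n\otimes_\Z R_m\to R$ is injective. Indeed, this is clear over $\Q$, and $R_n$ and $R_m$ are torsion-free. For the same reason, $O_n(G)\otimes_\Z O_m(G)$ is a subring of $R$.

Substituting $(I+U_i)\otimes(I+U'_i)-I$ for the $i$th generic matrix defines a continuous homomorphism $R_{nm}\to R$. It sends $\rho_{nm}(\gamma)$ to $\rho_n(\gamma)\otimes\rho_m(\gamma)$ for $\gamma\in F$, and hence for $\gamma\in\tF$ by continuity. So it restricts to
\[
O_{nm}(G)\to O_n(G)\otimes_\Z O_m(G).
\]
Composing with the product of two homomorphisms to $\Omega$ proves the claim for tensor products. For duals, use the substitution $U_i\mapsto((I+U_i)^{-1})^T-I$.
\end{proof}

For a finite nilpotent quotient $Q$ of $F$, let $\lambda_Q$ be the representation of $G$ on $\CC Q$ by left multiplication.

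\begin{lemma}\label{lem:regular}
The representation $\lambda_Q$ is admissible.
\end{lemma}

\begin{proof}
The group $Q$ is the product of its Sylow subgroups, and $\lambda_Q$ is the tensor product of their regular representations. By Lemma~\ref{lem:tensor}, we may assume that $Q$ is a $p$-group. Put $n=|Q|$.

The group $Q$ acts on $\mathbb{F}_pQ$ by upper unitriangular matrices in a suitable basis. Lift this basis to $\Z_pQ$. Let $\varpi^n=p$, and let $\mathcal{O}$ be the ring of integers of $\Q_p(\varpi)$. Conjugate by a diagonal matrix so that the $(a,b)$-entry is multiplied by $\varpi^{b-a}$. The entries above the diagonal become divisible by $\varpi$. Those below it were divisible by $p$, so they remain divisible by $\varpi$. We obtain a conjugate $\lambda\colon Q\to\GL_n(\mathcal{O})$ of the regular representation with $\lambda\equiv I\pmod\varpi$.

Thus $U_i\mapsto\lambda(x_i)-I$ defines a continuous homomorphism $\theta\colon R_n\to\mathcal{O}$. We have $\theta\circ\rho_n=\lambda$ on $F$. Both sides are continuous on $\tF$, so they agree there. Finally, compose $\theta$ with an embedding of fields $\Q_p(\varpi)\to\CC$.
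\end{proof}

The next lemma is used only in Section~\ref{sec:fibers}.

\begin{lemma}\label{lem:component}
Let $\Gamma$ be a balanced extension with image $G$ and Jacobian $A$.
\begin{enumerate}
\item Exactly one irreducible component of the $\Q$-scheme $\Hom(\Gamma,\GL_n)$ contains the trivial representation. It has dimension $rn^2$ and coordinate ring $O_n(G)\otimes\Q$.
\item Let $\rho$ be an admissible complex representation with $\det(\End\rho)(A)\ne0$. Then every member of an irreducible algebraic family of complex representations of $\Gamma$ containing $\rho$ factors through an admissible representation of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The domain $O_n(G)\otimes\Q$ is a quotient of the coordinate ring of $\Hom(\Gamma,\GL_n)$. So it defines an integral closed subscheme $Z$, whose complex points are admissible. It contains the entries of the $U_i$, and hence $\dim Z\ge rn^2$. The components of $Z_\CC$ are Galois conjugate, so they all have this dimension.

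In (2), after conjugating the family, we may assume that $\rho\in Z(\CC)$. The Zariski tangent space of $\Hom(\Gamma,\GL_n)$ at $\rho$ is the space of crossed homomorphisms $\Gamma\to\End\rho$. By Lemma~\ref{lem:fixed}, it has dimension at most $rn^2$. Hence the scheme is smooth of dimension $rn^2$ at $\rho$. Its only component through $\rho$ is therefore a component of $Z_\CC$, which proves (2). The trivial representation lies in $Z$ and satisfies the hypothesis of (2), so (1) follows as well.
\end{proof}

\section{Linear equations over $\Z\tF$}\label{sec:linear}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:descent}
Let $A$ be an $\epsilon$-invertible $l\times l$ matrix over $\Z\tF$, and let $b\in(\Z\tF)^l$. If $Ay=b$ has a solution over $\Z Q$ for every finite nilpotent quotient $Q$ of $F$, then it has a solution over $\Z\tF$.
\end{theorem}

We recall the Malcev-Neumann construction~\cite{Neu49}. Let $\Lambda$ be a group with a bi-invariant total order. If $E,E'\subset\Lambda$ are well-ordered, then so is $EE'$, and each of its elements has finitely many factorizations $ee'$ with $e\in E$ and $e'\in E'$. If all elements of $E$ are greater than $1$, then $\bigcup_{m\ge1}E^m$ is well-ordered, and each of its elements is a product of elements of $E$ in only finitely many ways. The formal sums with rational coefficients and well-ordered support form a division ring $\Q((\Lambda))$.

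Order each of the free abelian groups $F(k)/F(k+1)$, and order $\tF$ lexicographically. This order is bi-invariant. The subgroups $\tF_k$ are convex, so the quotients $F/F(k)$ inherit orders. Let $S_k\subset\Q((\tF))$ be the set of series whose support meets each coset of $\tF_k$ in a finite set. Then $S_k\subset S_{k+1}$. By the facts above, applied to $F/F(k)$, the set $S_k$ is a subring. Adding up the coefficients in each coset of $\tF_j$ defines ring homomorphisms
\[
p_j\colon S_k\to\Q((F/F(j)))\qquad(j\ge k).
\]
A non-zero element of $S_k$ has non-zero image under $p_j$ for all large $j$.

\begin{lemma}\label{lem:division}
The union $S=\bigcup_kS_k$ is a division ring, and every $\epsilon$-invertible matrix is invertible over $S$ and over $\Q((F/F(j)))$ for every $j$.
\end{lemma}

\begin{proof}
Let $0\ne s\in S_k$, and let $\gamma$ be the least element of its support. Since the support meets $\gamma\tF_k$ in a finite set, there is $j\ge k$ such that it meets $\gamma\tF_j$ only in $\gamma$. So $s=a\gamma(1-t)$, where $a\in\Q^\times$, $t\in S_j$, and the support of $t$ has image greater than $1$ in $F/F(j)$. By the facts above, $\sum_{m\ge0}t^m$ lies in $S_j$. Thus $s$ is invertible in $S$.

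The ring $\Q[F/F(j)]$ is a Noetherian domain, so it has an Ore division ring of fractions, which embeds in $\Q((F/F(j)))$. By Lemma~\ref{lem:injective}, an $\epsilon$-invertible matrix $A$ is invertible over this division ring. If $Av=0$ for a non-zero vector $v$ over $S$, then applying $p_j$ for large $j$ gives a contradiction. Hence $A$ is invertible over $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
First, we solve the equation over $\Z[F/F(j)]$. Let $C$ be the cokernel of $A$ acting on columns over this ring. It is a finitely generated right module. By P.~Hall's theorem~\cite{Hal59}, finitely generated abelian-by-nilpotent groups are residually finite. We apply this to the semidirect product of $C$ and $F/F(j)$. If the class of $b$ in $C$ were non-zero, it would survive in a finite quotient module. The group acts on that module through a finite nilpotent quotient $Q$, so $Ay=b$ would have no solution over $\Z Q$. Therefore there is a solution $y_j$ over $\Z[F/F(j)]$.

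By Lemma~\ref{lem:division}, there is a solution $y^+$ over some $S_k$. The same construction for the reversed order gives a solution $y^-$, and we may use the same $k$ for both. Since $A$ is invertible over the Malcev-Neumann rings of $F/F(j)$ for both orders, we have
\[
p_j(y^+)=y_j=p_j(y^-)\qquad(j\ge k).
\]
Fix a coset of $\tF_k$. The parts of $y^+$ and $y^-$ supported on this coset are finite sums. For large $j$, the projection to $F/F(j)$ is injective on the union of their supports. So these parts are equal and have integer coefficients.

It follows that $y^+$ and $y^-$ are the same formal sum. Its support is well-ordered both for the order and for its reverse, and hence it is finite. Thus $y^+\in(\Z\tF)^l$.
\end{proof}

\begin{corollary}\label{cor:unit}
Let $F\subset G\subset\tF$, and let $A$ be an $\epsilon$-invertible matrix over $\Z G$. Each of the following conditions implies the next.
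\begin{enumerate}
\item $[A]=1$.
\item $[A][A]^*=1$.
\item $A$ is invertible over $\Z Q$ for every finite nilpotent quotient $Q$ of $F$.
\item $A$ is invertible over $\Z G$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first implication is clear. Assume (2), and apply Lemmas~\ref{lem:det} and~\ref{lem:regular} to $A\oplus\bar A^T$ and the identity matrix. Since $\lambda_Q(f)$ is a permutation matrix, we obtain
\[
\det\lambda_Q(A)\cdot\det\lambda_Q(\bar A^T)=\pm1.
\]
Both factors are integers. So $A$ acts bijectively on $(\Z Q)^l$, which is (3).

Assume (3). By Theorem~\ref{thm:descent}, there is a matrix $Y$ over $\Z\tF$ with $AY=I$. Deleting the terms outside $G$ is a homomorphism of left $\Z G$-modules $\Z\tF\to\Z G$. So we may take $Y$ over $\Z G$. Then $A(YA-I)=0$, and $YA=I$ by Lemma~\ref{lem:injective}.
\end{proof}

\section{Proof of Theorems~\ref{thm:handlebody} and~\ref{thm:kernel}}\label{sec:main}

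Let $\Gamma$ be a balanced extension of $F$ with image $G$ and Jacobian $A$, and put $P=\Ker q$. Suppose that $H$ is a free group with basis $h_1,\dots,h_r$ and
\[
F\subset H\subset G.
\]
The composite $H_1(F;\Z)\to H_1(H;\Z)\to\tF/\tF_2$ is an isomorphism, and all three groups are free abelian of rank $r$. So $H_1(F;\Z)\cong H_1(H;\Z)$. In particular, the matrix
\[
J=\Bigl(\frac{\partial x_i}{\partial h_j}\Bigr)
\]
over $\Z H$ is $\epsilon$-invertible.

Although $H$ need not come from a subgroup of $\Gamma$ containing $F$, the ratio $[A][J]^{-1}$ is represented by a matrix without denominators.

\begin{lemma}\label{lem:ratio}
There is an $\epsilon$-invertible matrix $T$ over $\Z G$ with the following properties.
\begin{enumerate}
\item $[T]=[A][J]^{-1}$.
\item $T$ is invertible over $\Z G$ if and only if $G=H$ and $P$ is perfect.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose words $v_i$ in the $x_j$ and $z_j$ with $q(v_i)=h_i$. Let $C$ and $D$ be the matrices over $\Z G$ with entries $q(\partial v_i/\partial x_j)$ and $q(\partial v_i/\partial z_j)$, and put
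\[
T=\begin{pmatrix}C&D\\B&A\end{pmatrix}.
\]
Consider the columns $\xi=(x_i-1)_i$, $\zeta=(q(z_j)-1)_j$ and $\eta=(h_i-1)_i$ over $\widehat{\Q F}$. The fundamental formula of Fox calculus gives
\[
B\xi+A\zeta=0,\qquad \eta=C\xi+D\zeta,\qquad \xi=J\eta.
\]
Hence $\xi=J(C-DA^{-1}B)\xi$. The entries $X_i$ of $\xi$ are left linearly independent over $\widehat{\Q F}$, so
\[
J(C-DA^{-1}B)=I.
\]
By block elimination, the class of $T$ in $K_1(\widehat{\Q F})$ is the product of the classes of $A$ and $J^{-1}$. Applying $\epsilon$ shows that $T$ is $\epsilon$-invertible. This proves (1).

Add generators $h_i$ and relators $v_ih_i^{-1}$ to the presentation of $\Gamma$. Let $K$ be the resulting presentation complex, and let $K_0\subset K$ be the wedge of the circles $h_i$. The complex $C_*(K,K_0;\Z G)$ is concentrated in degrees $2$ and $1$, and its boundary map is $T$ acting on rows. The homomorphism $\pi_1K_0\to G$ is the inclusion of $H$. So $H_1(K_0;\Z G)=0$, and the homology sequence of the pair reads
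\[
0\to P/[P,P]\to\Coker T\to\Z[G/H]\to\Z\to0.
\]
Thus $T$ is surjective if and only if $P$ is perfect and $G=H$. It is injective by Lemma~\ref{lem:injective}.
\end{proof}

\begin{theorem}\label{thm:algebraic}
In this situation, $[A]=[J]$ if and only if $G=H$ and $P$ is perfect.
\end{theorem}

\begin{proof}
If $[A]=[J]$, then $[T]=1$. By Corollary~\ref{cor:unit}, the matrix $T$ is invertible over $\Z G$, and Lemma~\ref{lem:ratio}(2) applies.

Conversely, if $G=H$ and $P$ is perfect, then $T$ is invertible over $\Z H$. The Whitehead group of a free group is trivial~\cite{Sta65b}. So $T$ has the class of $\pm h$ in $K_1(\Z H)$ for some $h\in H$. Since $H=F[H,H]$, we may take $h\in F$. Therefore $[T]=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:handlebody}]
The group $\pi_1M$ is free of rank $2g$. It is residually nilpotent, so $q_M$ identifies it with $H:=G_M$. Let $J$ be the matrix associated with $\pi\subset H$. Theorem~\ref{thm:algebraic}, applied to $\Gamma=\pi_1M$, gives $[A_M]=[J]$.

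Assume (1). Since $M$ is a handlebody, $\pi_1\partial M\to\pi_1M$ is surjective. So $H$ is generated by $\pi$ and $\sigma_M(\pi)$. As $\sigma_N=\sigma_M$, we obtain $\pi\subset H\subset G_N$. Moreover, $[A_N]=[A_M]=[J]$. By Theorem~\ref{thm:algebraic}, we have $G_N=H$, and $q_N\colon\pi_1N\to H=\pi_1M$ has perfect kernel. The group $\pi_1\partial N$ is generated by the groups of the top and bottom surfaces. On both of them, $q_N$ agrees with the homomorphism induced by $\partial N\cong\partial M\subset M$. Since $M$ is aspherical, this map extends to a map $N\to M$ inducing $q_N$.

Assume (2), and let $f\colon N\to M$ be the map. The homomorphism $q_M\circ f_*$ is the inclusion on $\pi$, so it equals $q_N$. Hence $\sigma_N=\sigma_M$, $G_N=H$, and $\Ker q_N=\Ker f_*$ is perfect. Theorem~\ref{thm:algebraic} gives $[A_N]=[J]=[A_M]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
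The finite nilpotent quotients of $\pi_1N$ are those of $\pi$. For such a quotient $Q$, the groups $H_*(N',\partial_-N';\Z)$ are the kernel and the cokernel of $A_N$ over $\Z Q$. Hence Corollary~\ref{cor:unit} gives (1)$\Rightarrow$(2)$\Rightarrow$(3), and shows that (3) implies the invertibility of $A_N$ over $\Z G_N$.

Take $H=\pi$ and $v_i=x_i$ in Lemma~\ref{lem:ratio}. Then $J=I$, and $T$ is block triangular with diagonal blocks $I$ and $A_N$. So the invertibility of $A_N$ implies that $G_N=\pi$ and $\Ker q_N$ is perfect, which is (4). Conversely, a retraction $\pi_1N\to\pi$ must be $q_N$. Thus (4) implies (1) by Theorem~\ref{thm:algebraic}.

Assume (1)--(4). Then $A_N$ is invertible over $\Z\pi$. The dual handle decomposition has boundary map $\pm\bar A_N^T$, so $H_*(N,\partial_+N;\Z\pi)=0$. In degree $0$, this shows that $\sigma_N\colon\pi\to\pi$ is surjective. Since $\pi$ is Hopfian, $\sigma_N$ is an automorphism. It fixes the boundary loop, so it equals $\varphi_*$ for some $\varphi\in\M$ by the Dehn-Nielsen theorem (see \cite{HaMa12}). We have $\sigma_{C_\varphi}=\varphi_*$ and $\ta(C_\varphi)=1$, so Theorem~\ref{thm:handlebody} gives (5). The same theorem shows that (5) implies (1).
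\end{proof}

\begin{remark}
Although the torsion is an infinite series, its triviality is decidable. One can search simultaneously for a finite nilpotent quotient over which $A_N$ is not invertible, and for a retraction $\pi_1N\to\pi$ together with an inverse of $A_N$ over $\Z\pi$. By the proof above, exactly one search succeeds.
\end{remark}

\section{Finite-type invariants}\label{sec:finite}

\begin{proof}[Proof of Corollary~\ref{cor:separation}]
By Theorem~\ref{thm:NSS}, the torsion on $\I\C$ is determined by rational finite-type invariants. The same is true of $\sigma$. Indeed, the action on the Malcev completion of $\pi$ is determined by the tree part of the LMO homomorphism~\cite{Mas12}, and the groups $\pi/\pi(k)$ are torsion-free. Hence Theorem~\ref{thm:handlebody} applies.

A perfect subgroup of a residually solvable group is trivial. So, in that case, $\pi_1N\to\pi_1M$ is an isomorphism. By the prime decomposition and the Poincar\'e conjecture, a compact orientable $3$-manifold with free fundamental group and non-spherical connected boundary is a connected sum of a handlebody and copies of $S^1\times S^2$ (see \cite[Chapter~5]{Hem76}). Since $H_2(N;\Z)=0$, the manifold $N$ is a handlebody. The homeomorphism $\partial N\to\partial M$ matches the kernels of the inclusions on fundamental groups. By Dehn's lemma, it extends to a homeomorphism $N\to M$.
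\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closure}]
We use the lift of $\ta$ in Theorem~\ref{thm:NSS}. The lifted torsion of $C_{\varphi_d}$ is the class of some $f_d\in\pi$, and this class depends only on the homology class of $f_d$. By the hypothesis, the lifted torsion of $N$ agrees with it modulo $\hat I^{d+1}$. The component in degree one of the class of $f_d$ is the homology class of $f_d$, which is therefore independent of $d\ge1$. So the lifted torsion of $N$ agrees with the class of $f_1$ in every degree. Thus $\ta(N)=1$ in $W(\pi)$.
\end{proof}

We use the following standard facts about string links. The Milnor invariants of length at most $k$ are invariants of $C_k$-equivalence, and the $k$th term of the lower central series of the pure braid group consists of $C_k$-trivial string links~\cite{Hab00}. A pure braid whose Milnor invariants of length at most $k$ vanish lies in that $k$th term; see \cite{Dar21}.

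\begin{proof}[Proof of Corollary~\ref{cor:braid}]
Let $L$ have $n$ components, and let $\beta_k$ be a pure braid which is $C_k$-equivalent to $L$. After multiplying by $\beta_2^{-1}$, we may assume that the linking numbers of $L$ vanish. Give $L$ the zero framing. Its exterior $E$ is a homology cobordism over the disk $D_n$ with $n$ holes.

Attach $n$ bands to $D_n$ to obtain a surface $\Sigma$ of genus $n$ with one boundary component, in which $F=\pi_1D_n$ is a free factor of $\pi$. Attaching the thickened bands to $E$ gives $N_L\in\I\C$; see \cite{Lev01}. This construction sends pure braids with vanishing linking numbers to elements of $\I$. A tree clasper realizing a $C_{k+1}$-move has $k$ nodes, so the construction sends $C_{k+1}$-equivalence to $Y_k$-equivalence for $k\ge1$. Since $Y_{d+1}$-equivalence preserves finite-type invariants of degree at most $d$, Corollary~\ref{cor:closure} shows that $G_{N_L}=\pi$.

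The image of $\pi_1E$ in $\widetilde\pi$ therefore lies in $\tF\cap\pi$. This intersection is $F$, because $F$ is a retract of $\pi$. So the top surface of $E$ defines an endomorphism of $F$ which sends each meridian to a conjugate of itself and fixes the product of the meridians. By Artin's theorem \cite[Theorem~1.9]{Bir74}, it is induced by a pure braid $\beta$.

The string link $L\beta^{-1}$ acts trivially on all nilpotent quotients of $F$, so all its Milnor invariants vanish. It is $C_k$-equivalent to the pure braid $\beta_k\beta^{-1}$. By the facts above, this braid is $C_k$-trivial. Hence $L$ is $C_k$-equivalent to $\beta$ for every $k$.
\end{proof}

\section{Proof of Theorem~\ref{thm:fibers}}\label{sec:fibers}

Let $\ta(M)=\ta(N)$. The pushout $\Gamma=\pi_1M*_\pi\pi_1N$ is a balanced extension of $\pi$ with Jacobian $A_M\oplus A_N$. Its image $G$ is generated by $G_M$ and $G_N$. By Lemma~\ref{lem:det},
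\begin{equation}\label{eq:zero}
\det\rho(A_M)\ne0\iff\det\rho(A_N)\ne0
\end{equation}
for every admissible representation $\rho$ of $G$.

\begin{proof}[Proof of Theorem~\ref{thm:fibers}\textup{(1)}]
Let $\mathcal{F}_M$, $\mathcal{F}_N$ and $\mathcal{F}$ be the fields of fractions of $O_n(G_M)$, $O_n(G_N)$ and $O_n(G)$. By Lemma~\ref{lem:component}(1), they are finite extensions of the function field of $\Hom(\pi,\GL_n)$, and the first two are the function fields of $X_n(M)$ and $X_n(N)$. We show that $\mathcal{F}_M=\mathcal{F}_N$.

Let $\iota$ be an embedding of $\mathcal{F}$ in its algebraic closure which fixes $\mathcal{F}_M$. The representations $\rho_n$ and $\iota\circ\rho_n$ of $G$ are admissible. By Lemma~\ref{lem:tensor}, so is $V=\Hom(\rho_n,\iota\circ\rho_n)$. On $G_M$, it is $\End\rho_n$. Hence $\det V(A_M)$ is a power series with constant term $\pm1$. By \eqref{eq:zero}, we have $\det V(A_N)\ne0$.

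The identity matrix in $V$ is fixed by $\pi$, so it is fixed by $G_N$ by Lemma~\ref{lem:fixed}. This says that $\iota$ fixes $\mathcal{F}_N$. As $\iota$ was arbitrary, $\mathcal{F}_N\subset\mathcal{F}_M$. The other inclusion follows by symmetry.
\end{proof}

\begin{lemma}\label{lem:lattice}
Let $Q$ be a finite nilpotent quotient of $\pi$ with $\det\lambda_Q(A_M)\ne0$. Then a crossed homomorphism $\pi\to\Z Q$ extends to $\pi_1M$ if and only if it extends to $\pi_1N$.
\end{lemma}

\begin{proof}
Let $\pi'$, $\Gamma'_M$, $\Gamma'_N$ and $\Gamma'$ be the kernels of the maps from $\pi$, $\pi_1M$, $\pi_1N$ and $\Gamma$ onto $Q$. By Lemma~\ref{lem:regular} and \eqref{eq:zero}, both $A_M$ and $A_N$ are invertible over $\Q Q$. So these four groups have the same first rational homology. Let $L_M$, $L_N$ and $L$ be the images of the last three in $H_1(\pi';\Q)$. They are lattices, and $L_M,L_N\subset L$.

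The representations $V_\chi=\Ind_{\Gamma'}^\Gamma\chi$, for $\chi\in\Hom(L,\CC^\times)$, form an irreducible family. It contains $V_1=\lambda_Q$, and $\End\lambda_Q$ is a sum of copies of $\lambda_Q$. By Lemma~\ref{lem:component}(2), every $V_\chi$ is admissible.

Suppose that $\chi$ is trivial on $L_M$. Since $\pi_1M$ maps onto $Q$, the restriction of $V_\chi$ to $\pi_1M$ is the regular representation of $Q$. Thus $\det V_\chi(A_M)\ne0$, and $\pi_1M$ fixes a non-zero vector. By \eqref{eq:zero} and Lemma~\ref{lem:fixed}, this vector is also fixed by $\pi_1N$, and hence by $\Gamma$. Frobenius reciprocity gives $\chi=1$. Therefore $L_M=L$, and likewise $L_N=L$.

By Shapiro's lemma, $H^1(\pi_1M;\Z Q)=\Hom(L_M,\Z)$ and $H^1(\pi_1N;\Z Q)=\Hom(L_N,\Z)$. These groups therefore have the same image in $H^1(\pi;\Z Q)$. Since principal crossed homomorphisms always extend, the lemma follows.
\end{proof}

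\begin{proof}[Proof of Theorem~\ref{thm:fibers}\textup{(2)}]
The hypothesis on covers says that $\det\lambda_Q(A_M)\ne0$ for every $Q$. Choose a basis $(h_i)$ of the free group $G_M$, and let $c_i=\partial/\partial h_i\colon G_M\to\Z\widetilde\pi$. For every $Q$, the reduction of $c_i|_\pi$ to $\Z Q$ extends to $\pi_1M$. By Lemma~\ref{lem:lattice}, it extends to $\pi_1N$. Applying Theorem~\ref{thm:descent} to equation~\eqref{eq:cocycle} for $N$, we obtain crossed homomorphisms $\tilde c_i\colon\pi_1N\to\Z\widetilde\pi$ extending $c_i|_\pi$.

The two crossed homomorphisms
\[
\gamma\mapsto q_N(\gamma)-1,\qquad\gamma\mapsto\sum_i\tilde c_i(\gamma)(h_i-1)
\]
agree on $\pi$. By Lemmas~\ref{lem:injective} and~\ref{lem:fixed}, they agree on $\pi_1N$. The values of the second one annihilate the base coset in $\Z[\widetilde\pi/G_M]$. Hence $q_N(\gamma)\in G_M$ for every $\gamma$, that is, $G_N\subset G_M$.

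In particular, $G_N$ is free. By \eqref{eq:zero}, the manifold $N$ also satisfies the hypothesis on covers. Exchanging $M$ and $N$ gives $G_M\subset G_N$.
\end{proof}

\end{document}
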